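\documentclass{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{fullpage}

\title{Circular flow number of Loupekine snarks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\let\epsilon=\varepsilon
\let\phi=\varphi

\begin{document}

\maketitle

\begin{abstract}
The \emph{circular flow number} $\phi(G)$ is the least $r$ such that the graph $G$ has a real-valued flow with all absolute values in $[1,r-1]$. Luko\v{t}ka showed that the Goldberg snark $G_{2k+1}$ has circular flow number $4+1/(k+1)$. We prove a sharp lower bound for all Loupekine snarks, which consist of $2k+1$ cyclically joined blocks, cut from arbitrary snarks, and an arbitrary centre. If the $i$-th block comes from a snark with circular flow number greater than $4+1/(m_i+1)$, where $m_i$ is a positive integer, then $\phi\ge 4+1/M$, where $M=\max_j(m_j+m_{j+2}+\dots+m_{j+2k})$. Equality is attained for every sequence $(m_i)$. We also find the exact value when the blocks come from the Petersen graph and are connected along a non-crossing partition. This covers the Goldberg snarks, the twisted Goldberg snarks and the Loupekine snarks with non-crossing pairs and triples.
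\end{abstract}

\section{Introduction}

A real-valued flow on a graph is a \emph{circular nowhere-zero $r$-flow} if its absolute value on each edge lies between $1$ and $r-1$. For a bridgeless graph $G$ there is a least $r$ for which such a flow exists \cite{gtz}. It is called the \emph{circular flow number} of $G$ and denoted by $\phi(G)$. If $G$ has a bridge, we put $\phi(G)=\infty$.

By a \emph{snark} we mean any bridgeless cubic graph without a $3$-edge-colouring. Equivalently, it is a bridgeless cubic graph with $\phi>4$. Tutte's $5$-flow Conjecture \cite{tutte} would confine the circular flow numbers of snarks to the interval $(4,5]$. Luko\v{t}ka and \v{S}koviera \cite{ls} proved that a connected snark with at most $8s+4$ vertices has $\phi\ge 4+1/s$. In particular, the Petersen graph has $\phi\ge5$.

Exact values are known for a few infinite families. The Isaacs snark $I_{2m+1}$ has circular flow number $4+1/m$, by results of Steffen \cite{steffen} and of Luko\v{t}ka and \v{S}koviera \cite{ls}, and the generalised Blanu\v{s}a snarks have circular flow number $9/2$ \cite{blanusa}. For the Goldberg snarks \cite{goldberg}, Goedgebeur, Mattiolo and Mazzuoccolo \cite{gmm} proved $\phi(G_{2k+1})\le4+1/(k+1)$ and conjectured equality. Luko\v{t}ka \cite{lukotka} confirmed this by classifying the balanced valuations of the seven-vertex block of $G_{2k+1}$ and then discharging. His lower bound remains true when the central circuit of $G_{2k+1}$ is contracted.

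Goldberg snarks are one instance of a general construction due to Loupekine \cite{isaacs,bow}. Let $uwv$ be an induced path in a snark $H$. Delete its three vertices and two edges, and keep the other five edges at these vertices as dangling edges. The result is a \emph{block cut from $H$}, also known as a negator. The two dangling edges that ended at $u$ form its \emph{left pair}, the two that ended at $v$ form its \emph{right pair}, and the fifth is its \emph{spoke}.

Let $k\ge1$ and $n=2k+1$, and take disjoint blocks $B_1,\dots,B_n$, with indices modulo $n$. For each $i$ join the right pair of $B_i$ to the left pair of $B_{i+1}$, in either of the two possible ways. Then join the spokes in any manner to one another or to the vertices of an additional graph, the \emph{centre}. We call the result a \emph{Loupekine graph}, and a \emph{Loupekine snark} if it is cubic and bridgeless. In $G_{2k+1}$ all blocks are cut from the Petersen graph, and the centre is a circuit that meets the spokes in their cyclic order. Switching one of the joins between consecutive blocks gives the \emph{twisted Goldberg snark} \cite{ghebleh}.

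Our main result extends Luko\v{t}ka's bound to all Loupekine graphs. For positive integers $m_1,\dots,m_n$, indexed modulo $n$, put
\[
M=\max_{j}\,(m_j+m_{j+2}+\dots+m_{j+2k}).
\]

\begin{theorem}\label{main}
Let $G$ be a Loupekine graph in which $B_i$ is cut from a snark $H_i$ with $\phi(H_i)>4+1/(m_i+1)$, for $1\le i\le n$. Then
\[
\phi(G)\ge 4+\frac1M .
\]
\end{theorem}

Every snark $H_i$ satisfies the hypothesis for a suitable $m_i$. If all $m_i$ equal $m$, the bound reads $4+1/(m(k+1))$. So the bound $4+1/(k+1)$ holds for every centre and every way of joining the blocks, as long as the blocks come from snarks with $\phi>9/2$. The proof does not use the results of \cite{lukotka}, and it never looks inside a block. The theorem cannot be improved for any choice of the parameters.

\begin{theorem}\label{sharp}
For all positive integers $m_1,\dots,m_n$ there is a Loupekine snark $G$, in which $B_i$ is cut from $I_{2m_i+1}$ and the centre is a circuit, such that $\phi(G)=4+1/M$.
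\end{theorem}

Our last result is an exact formula. A partition of $\{1,\dots,n\}$ is \emph{non-crossing} if there are no $i<j<i'<j'$ with $i,i'$ in one class and $j,j'$ in another. Let $\mathcal P$ be a non-crossing partition whose classes have size at least two. We \emph{connect the spokes along $\mathcal P$} as follows. The two spokes of a class of size two are joined to each other. The spokes of a class of size $s\ge3$ are attached, in their cyclic order, to the vertices of a new circuit of length $s$. If $s=3$, this circuit may be contracted to a vertex.

\begin{theorem}\label{exact}
Let $G$ be a Loupekine graph whose blocks are cut from the Petersen graph and whose spokes are connected along $\mathcal P$. Let $\ell$ be the least odd size of a class of $\mathcal P$. Then, however the consecutive blocks are joined,
\[
\phi(G)=4+\frac{2}{\ell+1}.
\]
\end{theorem}

With a single class this gives the value $4+1/(k+1)$ for both the Goldberg snark and the twisted Goldberg snark. If the spokes are joined in non-crossing pairs and triples, it gives $9/2$ regardless of the number of blocks. The circular flow number of a Loupekine snark thus depends on its centre, and we do not determine it for every centre.

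\section{Modular flows}

Fix a real number $r\ge2$. A \emph{modular flow} is a flow with values in $\mathbb R/r\mathbb Z$. As usual, we may reverse an edge if we also negate its value. For $t\in\mathbb R/r\mathbb Z$ let $\|t\|$ be the distance from $t$ to $0$, and let
\[
\langle t\rangle=\min(\|t\|,1).
\]
The \emph{defect} of a modular flow $\psi$ is the sum of $1-\langle\psi(e)\rangle$ over all edges $e$. A modular flow is \emph{proper} if its defect is zero, that is, if $\|\psi(e)\|\ge1$ for every edge $e$.

We need Hoffman's circulation theorem.

\begin{theorem}\cite{hoffman}\label{hoffman}
Let $L\le U$ be real functions on the edges of an oriented graph. A real flow $\xi$ with $L\le\xi\le U$ exists if and only if, for every vertex set $S$, the sum of $L$ over the edges entering $S$ is at most the sum of $U$ over the edges leaving $S$. If such a flow exists and $L$ and $U$ are integral, then $\xi$ can be chosen integral.
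\end{theorem}

The next lemma is well known.

\begin{lemma}\label{lift}
For every modular flow $\psi$ there is a real flow $\xi$ such that $\xi(e)\equiv\psi(e)\pmod r$ and $|\xi(e)|<r$ for all edges $e$. Consequently, a graph has a circular nowhere-zero $r$-flow if and only if it has a proper modular flow.
\end{lemma}
\begin{proof}
Choose real representatives of $\psi$ on the edges outside a maximal spanning forest, and extend them to a real flow $\xi_0$. A flow is determined by its values outside the forest, so $\xi_0\equiv\psi$ on all edges. By Theorem~\ref{hoffman} there is an integral flow $\zeta$ with $\lfloor\xi_0/r\rfloor\le\zeta\le\lceil\xi_0/r\rceil$. Take $\xi=\xi_0-r\zeta$. For the second statement, note that a real number of absolute value less than $r$ has $\|\cdot\|\ge1$ exactly when its absolute value lies in $[1,r-1]$.
\end{proof}

From now on $r=4+\epsilon$ with $\epsilon\ge0$. Our main tool says that when $\epsilon$ is small, every modular flow on a snark has defect at least about $1$. The integrality of $p-3q$ in its proof is the idea behind the bound in \cite{ls}; see also \cite[Lemma~7]{lukotka}.

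\begin{lemma}\label{defect}
Let $m$ be a positive integer, let $H$ be a graph with $\phi(H)>4+1/(m+1)$, and let $\epsilon\le1/(m+1)$. Then every modular flow on $H$ has defect at least $1-m\epsilon$.
\end{lemma}
\begin{proof}
Let $\psi$ be a modular flow with defect $\delta$. Take $\xi$ from Lemma~\ref{lift} and orient $H$ so that $0\le\xi(e)<r$ for all $e$. With $\delta(e)=1-\langle\psi(e)\rangle$ we have
\begin{equation}\label{range}
1-\delta(e)\le\xi(e)\le3+\epsilon+\delta(e).
\end{equation}
This orientation carries no flow with all values in $[1,3+1/(m+1)]$. By Theorem~\ref{hoffman}, there is a vertex set $S$ with $p$ entering and $q$ leaving edges such that $p>3q+q/(m+1)$. The integer $d=p-3q$ satisfies $(m+1)d>q\ge0$. Hence $d\ge1$ and $q\le(m+1)d-1$.

The flow $\xi$ into $S$ equals the flow out of $S$, so (\ref{range}) gives $p\le(3+\epsilon)q+\delta$. Therefore
\[
\delta\ge d-q\epsilon\ge d\bigl(1-(m+1)\epsilon\bigr)+\epsilon\ge 1-(m+1)\epsilon+\epsilon=1-m\epsilon. \qedhere
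\]
\end{proof}

\section{The proof of the lower bound}

A modular flow on a block assigns values to the dangling edges too, and it is conserved at every vertex of the block. It is proper if $\|\cdot\|\ge1$ on all edges, the dangling ones included. We say that it has \emph{type} $(t,t')$ if a total of $t$ enters through the left pair and a total of $t'$ leaves through the right pair. Then $t-t'$ leaves through the spoke.

Restricting the total flow through a piece of a snark by restoring the deleted vertices is a familiar method for snarks with $\phi\ge5$; see \cite{emt,ms}. Lemma~\ref{defect} turns it into a quantitative estimate.

\begin{lemma}\label{block}
Let $m$ be a positive integer, let $\epsilon\le1/(m+1)$, and let $B$ be a block cut from a snark $H$ with $\phi(H)>4+1/(m+1)$. If $B$ has a proper flow of type $(t,t')$, then $\|t-t'\|\ge1$ and
\[
1\le\langle t\rangle+\langle t'\rangle\le1+m\epsilon .
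\]
\end{lemma}
\begin{proof}
The spoke gives $\|t-t'\|\ge1$. Hence $\|t\|+\|t'\|\ge1$, and so $\langle t\rangle+\langle t'\rangle\ge1$.

Now restore the path $uwv$, and send $t$ from $w$ to $u$ and $t'$ from $v$ to $w$. The result is a modular flow on $H$ with defect $2-\langle t\rangle-\langle t'\rangle$. By Lemma~\ref{defect} this defect is at least $1-m\epsilon$.
\end{proof}

\begin{lemma}\label{ring}
Let $B_1,\dots,B_n$ and $M$ be as in Theorem~\ref{main}. Suppose that there are $t_0,t_1,\dots,t_n\in\mathbb R/r\mathbb Z$ with $t_n=t_0$ such that each $B_i$ has a proper flow of type $(t_{i-1},t_i)$. Then $\epsilon\ge1/M$.
\end{lemma}
\begin{proof}
Suppose that $\epsilon<1/M$. Each $m_i$ occurs in one of the sums that define $M$, and that sum has $k+1\ge2$ positive terms. So $M\ge m_i+1$, and Lemma~\ref{block} applies to every block.

We first show that $\langle t_j\rangle=1$ for some $j$. Otherwise each $t_i$ has a representative in $(-1,1)$. Consecutive representatives differ by at least $1$, so they are non-zero and have opposite signs. This is impossible, because $n$ is odd.

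Since $M$ is invariant under cyclic shifts of the indices, we may assume that $\langle t_0\rangle=\langle t_n\rangle=1$. Put $s_i=\langle t_{i-1}\rangle+\langle t_i\rangle$. We use the upper bound of Lemma~\ref{block} for odd $i$ and its lower bound for even $i$:
\[
2=\langle t_0\rangle+\langle t_n\rangle=s_1-s_2+s_3-\dots+s_n\le(k+1)+(m_1+m_3+\dots+m_n)\epsilon-k\le1+M\epsilon .
\]
This contradicts $\epsilon<1/M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $\phi(G)<4+1/M$, then $G$ has a proper modular flow for some $\epsilon$ with $0\le\epsilon<1/M$. Let $t_i$ be the total flow from the right pair of $B_i$ into the left pair of $B_{i+1}$. The flow on $B_i$ has type $(t_{i-1},t_i)$, contrary to Lemma~\ref{ring}.
\end{proof}

\section{The constructions}

In this section we describe types by real numbers. Write $t_+=\max(t,0)$ and $t_-=\max(-t,0)$. A proper flow of type $(t,t')$ on a block is \emph{standard} if
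\begin{itemize}
\item the edges of the left pair carry $1+t_+$ and $-1-t_-$ into the block, and
\item the edges of the right pair carry $1+t'_+$ and $-1-t'_-$ out of the block.
\end{itemize}
In each pair, the edge that carries the first of the two values is called \emph{positive}. Negating a standard flow of type $(t,t')$ gives a standard flow of type $(-t,-t')$.

The following observation takes care of the centre.

\begin{claim}\label{centre}
Let $s\ge3$, and let $s$ blocks have proper flows of types $(t_0,t_1),\dots,(t_{s-1},t_s)$, where $t_s=t_0$ and all $t_i$ lie in a real interval $[\lambda-2,\lambda]$. If their spokes are attached in this order to a circuit $h_1\dots h_s$, then the flows extend properly to the circuit.
\end{claim}
\begin{proof}
Send $\lambda+1-t_i\in[1,3]$ from $h_i$ to $h_{i+1}$. The flow is conserved at $h_i$, because the spoke brings in $t_{i-1}-t_i$.
\end{proof}

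The types that we use come from the case of equality in Lemma~\ref{ring}. Shift the indices so that $M=m_1+m_3+\dots+m_n$, and put $\epsilon=1/M$. For $1\le i\le k$ let $\sigma_i=(m_1+m_3+\dots+m_{2i-1})\epsilon$, and define
\begin{equation}\label{walk}
t_0=t_n=1+m_n\epsilon,\qquad t_{2i-1}=-\sigma_i,\qquad t_{2i}=1-\sigma_i .
\end{equation}
We have $0<\sigma_1<\dots<\sigma_k=1-m_n\epsilon$. Hence $t_{n-1}=m_n\epsilon$, and all the $t_i$ lie in $[t_0-2,t_0]$.

\subsection*{Blocks from Isaacs snarks}

The snark $I_{2m+1}$ consists of a circuit $p_0p_1\dots p_{2m}$, a circuit $q_0q_1\dots q_{4m+1}$, and vertices $o_0,\dots,o_{2m}$, where $o_i$ is adjacent to $p_i$, $q_i$ and $q_{i+2m+1}$. The indices of $p$ and $o$ are taken modulo $2m+1$, and those of $q$ modulo $4m+2$.

\begin{claim}\label{isaacs}
Let $0<m\epsilon\le1$. For each of the following types, some block cut from $I_{2m+1}$ has a standard flow of that type:
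\begin{itemize}
\item[(a)] $(x,-y)$, where $0<x,y\le1$ and $1\le x+y\le1+m\epsilon$;
\item[(b)] $(m\epsilon,1+m\epsilon)$;
\item[(c)] $(t,-m\epsilon)$, where $1\le t\le2-m\epsilon$.
\end{itemize}
\end{claim}
\begin{proof}
For $0\le i\le2m+1$ let $\alpha_i$, $\beta_i$, $\gamma_i$ be the values sent from $p_i$ to $p_{i+1}$, from $q_i$ to $q_{i+1}$, and from $q_{i+2m+1}$ to $q_{i+2m+2}$, respectively. For $1\le i\le 2m+1$ send the differences $\Delta\alpha_i=\alpha_i-\alpha_{i-1}$, $\Delta\beta_i=\beta_i-\beta_{i-1}$ and $\Delta\gamma_i=\gamma_i-\gamma_{i-1}$ from $o_i$ to $p_i$, $q_i$ and $q_{i+2m+1}$. This defines a modular flow on $I_{2m+1}$ provided that
\[
(\alpha_{2m+1},\beta_{2m+1},\gamma_{2m+1})=(\alpha_0,\gamma_0,\beta_0)
\]
and $\alpha_i+\beta_i+\gamma_i$ is constant modulo $r$. Both tables below satisfy these conditions. In both, $j$ ranges over $2,\dots,m$.

(a) Put $\eta=(x+y-1)/m\in[0,\epsilon]$ and $\rho_i=(m-i)\eta$. Then $0\le\rho_i\le1$ for $1\le i\le m$, and $\rho_1+\eta=x+y-1$. Take
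\[
\begin{array}{c|ccc|ccc}
i&\alpha_i&\beta_i&\gamma_i&\Delta\alpha_i&\Delta\beta_i&\Delta\gamma_i\\ \hline
0&2&1&-1&&&\\
1&1&-x&1+x&-1&-1-x&2+x\\
2&3-\rho_1&y&2+x+\epsilon-\eta&2-\rho_1&x+y&1+\epsilon-\eta\\
3&2-\rho_1&-1&1+\rho_1&-1&-1-y&y-2-\epsilon\\
2j&3-\rho_j&1&2+\epsilon+\rho_j&1+\eta&2&1+\epsilon-\eta\\
2j+1&2-\rho_j&-1&1+\rho_j&-1&-2&-1-\epsilon
\end{array}
\]
Every entry other than $\beta_1$ and $\beta_2$ has absolute value in $[1,3+\epsilon]$. So the flow is proper on the block obtained by deleting the path $q_1q_2q_3$. The left pair carries $-\Delta\beta_1=1+x$ and $-\beta_0=-1$ into the block. The right pair carries $-\beta_3=1$ and $\Delta\beta_3=-1-y$ out of it.

(b) Use the same flow with $x=m\epsilon$ and $y=1$, so that $\eta=\epsilon$ and $\beta_2=1$. This time delete the path $q_1q_2o_2$. The flow on the block is proper, and the left pair is as in (a). The right pair carries $-\Delta\alpha_2=x-\epsilon-2\equiv2+x$ and $-\Delta\gamma_2=-1$ out of the block.

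(c) Put $x=m\epsilon$ and $\rho_i=(m-i)\epsilon$, so that $t+\rho_1\le2-\epsilon$. Take
\[
\begin{array}{c|ccc|ccc}
i&\alpha_i&\beta_i&\gamma_i&\Delta\alpha_i&\Delta\beta_i&\Delta\gamma_i\\ \hline
0&2&t&3&&&\\
1&1&-x&t+\rho_1&-1&-t-x&t+\rho_1-3\\
2&3-\rho_1&1&t+1+\rho_1&2-\rho_1&1+x&1\\
2j-1&2-\rho_{j-1}&-1&t+\rho_j&-1&-2&-1-\epsilon\\
2j&3-\rho_j&1&t+1+\rho_j&1+\epsilon&2&1\\
2m+1&2&3&t&-1&2&-1
\end{array}
\]
Every entry other than $\beta_1$ has absolute value in $[1,3]$. Delete the path $q_0q_1q_2$. The left pair carries $-\Delta\gamma_{2m+1}=1$ and $-\gamma_{2m}=-1-t$ into the block. The right pair carries $\Delta\beta_2=1+x$ and $-\beta_2=-1$ out of it. This is a standard flow of type $(-t,x)$, and we negate it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Let $\epsilon=1/M$ and let the $t_i$ be given by (\ref{walk}). For each $i$, Claim~\ref{isaacs} provides a block $B_i$ cut from $I_{2m_i+1}$ with a standard flow of type $(t_{i-1},t_i)$:
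\begin{itemize}
\item For $i=1$ use (c). This is possible because $(m_1+m_n)\epsilon\le1$.
\item For even $i$ use (a) with $x+y=1$, and negate the flow.
\item For odd $i$ with $1<i<n$ use (a) with $x+y=1+m_i\epsilon$.
\item For $i=n$ use (b).
\end{itemize}
Join consecutive blocks so that positive edges meet, and attach the spokes in order to a circuit. By Claim~\ref{centre} the resulting cubic graph $G$ has a proper modular flow. Thus $G$ is bridgeless and $\phi(G)\le4+1/M$ by Lemma~\ref{lift}. Since $\phi(I_{2m_i+1})=4+1/m_i$, Theorem~\ref{main} gives equality.
\end{proof}

\subsection*{Blocks from the Petersen graph}

All blocks cut from the Petersen graph are isomorphic, and we name the vertices as in \cite{lukotka}. The block has vertices $a,b,c,d,e,f,g$ and edges $ab,bc,cd,de,ea,eg,gf,fc$. Its left pair is at $a$ and $f$, its right pair is at $b$ and $g$, and its spoke is at $d$.

Let $\ell\ge3$ be odd and let $\epsilon=2/(\ell+1)$. When $n=\ell$ and all $m_i$ equal $1$, the numbers in (\ref{walk}) are
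\[
1+\epsilon,\quad -\epsilon,\quad 1-\epsilon,\quad -2\epsilon,\quad 1-2\epsilon,\quad\dots,\quad -1+\epsilon,\quad \epsilon .
\]
We regard these $\ell$ distinct numbers, in this cyclic order, as the vertices of a circuit $Z$. They all lie in $[-1+\epsilon,1+\epsilon]$.

\begin{claim}\label{petersen}
Let $t$ and $t'$ be adjacent in $Z$. Then the Petersen block has a standard flow of type $(t,t')$ in which the positive edge of the left pair is prescribed. If $\{t,t'\}=\{\epsilon,1+\epsilon\}$, then the positive edges of both pairs can be prescribed independently.
\end{claim}
\begin{proof}
Suppose first that $t>t'$. Consider the following two flows, where each edge is directed from its first vertex to its second.
\[
\begin{array}{c|cccccccc}
&ab&bc&cd&de&ea&eg&gf&fc\\ \hline
\text{I}&2+t_+&1+t_+-t'_+&2+t-t'&2&1&1&2+t'_-&1+t'_--t_-\\
\text{II}&1&2+t'_-&3+t'_-&3+t'_+-t&-t&3+t'_+&2&1
\end{array}
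\]
If $1\le t-t'\le1+\epsilon$, then flow~I is standard of type $(t,t')$, with the positive edges at $a$ and $b$. If $t=1+\epsilon$ and $t'=\pm\epsilon$, then flow~II is standard of type $(t,t')$, with the positive edges at $a$ and $g$. Every edge of $Z$ falls under one of these two cases, and $(t,t')=(1+\epsilon,\epsilon)$ falls under both.

The automorphism $(a\,f)(b\,g)(c\,e)$ exchanges the two edges within each pair, which proves the claim for $t>t'$. The automorphism $(a\,b)(f\,g)(c\,e)$ exchanges the left pair with the right pair. Applying it and then negating turns a standard flow of type $(t,t')$ into a standard flow of type $(t',t)$, and maps positive edges to positive edges. This proves the claim for $t<t'$.
\end{proof}

The upper bound in Theorem~\ref{exact} is due to \cite{gmm} in the case of $G_{2k+1}$. The proof below does not rely on that result.

\begin{proof}[Proof of Theorem~\ref{exact}]
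For the lower bound, take a proper modular flow on $G$ for some $\epsilon\ge0$, and let $(t_{i-1},t_i)$ be its type on $B_i$. The values $t_{j-1}-t_j$ on the spokes of any one class sum to zero. Suppose that $i'$ follows $i$ in the cyclic order of a class. As $\mathcal P$ is non-crossing, the indices met strictly between $i$ and $i'$ form a union of classes. Summing $t_{j-1}-t_j$ over these indices gives $t_i=t_{i'-1}$. So the $\ell$ blocks of a smallest odd class satisfy the hypothesis of Lemma~\ref{ring}, with all $m_i=1$ and $M=(\ell+1)/2$. Hence $\epsilon\ge2/(\ell+1)$.

For the upper bound, let $\epsilon=2/(\ell+1)$ and let $Z$ be as above. We need a closed walk $t_0,t_1,\dots,t_n$ in $Z$ with the following property: for each class, the steps $(t_{i-1},t_i)$ with $i$ in that class, taken in increasing order, also form a closed walk. We construct it by induction on the number of classes, for any non-crossing partition whose odd classes have size at least $\ell$. With no classes, a single vertex of $Z$ will do. Otherwise some class is an interval of $s$ consecutive integers. Remove this class, take a walk for the remaining partition, and insert a closed walk of length $s$ at the place of the removed interval. Such a closed walk starts at every vertex of $Z$, because $s$ is even or at least $\ell$.

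The steps of a class of size $\ell$ form a closed walk of odd length in $Z$, so they use every edge of $Z$. In particular $\{t_{j-1},t_j\}=\{\epsilon,1+\epsilon\}$ for some $j$. Using Claim~\ref{petersen}, choose standard flows of type $(t_{i-1},t_i)$ on $B_i$ for $i=j+1,j+2,\dots,j+n-1$ in turn, each one agreeing with the previous one on the two joining edges. Then choose the flow on $B_j$ so that it agrees with both neighbours.

It remains to extend the flow to the centre. The two spokes of a class of size two carry opposite values out of their blocks, as required. For a larger class we apply Claim~\ref{centre} with $\lambda=1+\epsilon$. Contracting a triangle keeps the flow proper. By Lemma~\ref{lift}, $\phi(G)\le4+2/(\ell+1)$.
\end{proof}

\end{document}
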